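\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Hypothesis}{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rre}{\operatorname{Re}}
\newcommand{\rs}{\mathrm{s}}
\newcommand{\ru}{\mathrm{u}}
\newcommand{\rss}{\mathrm{ss}}
\newcommand{\rsu}{\mathrm{su}}
\newcommand{\rcu}{\mathrm{cu}}
\newcommand{\cc}{\mathrm{c.c.}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf A short proof of the existence and asymptotics\\[3pt] of triggered pushed fronts}\\[0.15in]
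Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
A pattern-forming pushed front can lock to a moving trigger. Goh and Scheel showed that the locked states form a curve in the speed--frequency plane, which spirals into the parameters of the free front at a rate set by the difference of two spatial eigenvalues. We give a simpler proof of their theorem in the same abstract, ill-posed setting. The trigger reflects the tail of the free front according to a linear equation. Adding the reflected wave to the front gives an approximate solution, one contraction makes it exact, and one integration by parts yields the curve. No exponential dichotomies, Silnikov problems or matching conditions are needed. The proof asks for less decay of the trigger and does not use the inclination hypothesis.
\end{abstract}

{\small {\bf Running head:} A short proof for triggered pushed fronts}

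\section{Introduction}

When an unstable state is invaded, the front often deposits a periodic pattern. The front is called \emph{pushed} if the nonlinearity drives it faster than the linear spreading speed. Its leading edge then decays with a strong spatial eigenvalue $\nu_\rss$, although a weaker one, $\nu_\rsu$, is available; see \cite{vS,AHS25}. A \emph{trigger} is a moving heterogeneity that creates the unstable state out of a stable one. If it travels at nearly the speed of the free front, the two can lock, and the trigger then selects the pattern; see the review \cite{GS23}.

Locking was analyzed for pulled fronts in \cite{GS14}. For pushed fronts, expansions go back to Couairon and Chomaz \cite{CC}, and the general theorem is due to Goh and Scheel \cite[Thm.~1]{GS}. Let $\mu\in\R^2$ be the offset of speed and frequency from their free values, and let $2L$ be the distance from front to trigger. The theorem gives a locked front for every large $L$, with
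\[
\mu_*(L)=K\re^{2(\nu_\rss-\nu_\rsu)L}+\text{higher order terms}
\]
and an explicit real-linear map $K:\C\to\R^2$.

\paragraph{Gluing: Matching vs.\ Correcting}
The proof in \cite{GS}, which is the only one we know of, follows Lin's method \cite{Lin,Rad}. It starts from exponential dichotomies \cite{PSS} and four invariant manifolds. It then solves two Silnikov problems, a gluing problem and two matching problems by successive contractions in specially tuned norms. The expansion is obtained by tracing the leading term through all five.

An alternative is to write down an approximate solution on the whole line and correct it, using a right inverse patched together with slowly varying cutoffs. This is how trajectories are glued in Morse and Floer theory \cite{Sch,Don}, and we borrow the device from there. A related construction of multifronts is given in \cite{BdR}, and pushed fronts are treated with weighted Fredholm theory in \cite{AHS22}. Our other tools are also classical: the link between transversality and solvability \cite{Pal}, Fredholm and Floquet theory on the line \cite{RS,Ku}, and the truncation familiar from center manifolds \cite{VI}.

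\paragraph{Our Contributions}
We find an approximate solution whose error is already of the size of $\mu_*(L)$, in a norm in which the linearization has a uniformly bounded right inverse. Existence then follows from a single contraction, for which qualitative estimates suffice. The expansion follows from the Melnikov identity on $(-\infty,L]$.

No lemma of \cite{GS} is used. Beyond textbook Fourier and functional analysis, we need only the stable manifold theorem in $\R^n$. The argument also clarifies the role of smoothness. The theorem in \cite{GS} is stated for $C^k$ data with $k\ge1$, but its proof uses Lipschitz derivatives \cite[Lem.~4.1]{GS}. We obtain the stated remainder for all $k\geq2$. For $k=1$ we obtain existence and the same leading term, and we show by example that the stated remainder can fail.

\paragraph{Outline}
Section \ref{s:ex} presents a solvable example and the idea of the proof. Section \ref{s:ab} states the hypotheses and the theorem, Section \ref{s:pf} proves it, and Section \ref{s:dis} records which hypotheses were needed.

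\section{Example and sketch of main result}\label{s:ex}

On $\R\times\C^2$, with $\mu\in\C\cong\R^2$, consider
\begin{equation}\label{e:toy}
\chi'=4\chi(1-\chi),\quad x'=(\ri-2+2|x|^2)x,\quad
y'=(\ri-1+4\chi)y+\big(\chi+h(\mu)(1-|x|^2)\big)x,
\end{equation}
where $h\in C^1$, $h(0)=0$ and $Dh(0)=I$. The circle acts by rotating $(x,y)$. We look for orbits from the periodic solution $(0,\re^{\ri\xi},0)$ to the equilibrium $(1,0,0)$. Up to symmetry, any such orbit has $x=\re^{\ri\xi}(1+\re^{4\xi})^{-1/2}$ and first component $\chi_L=\chi_0(\cdot-2L)$, where $\chi_0=(1+\re^{-4\xi})^{-1}$ and $L\in\R$. The integrating factor $\re^{(1-\ri)\xi}(1-\chi_L)$ shows that a decaying $y$ exists exactly when
\begin{equation}\label{e:toy2}
h(\mu)=-\frac{\int_\R\re^\xi|x|\,\chi_L(1-\chi_L)\,d\xi}{\int_\R\re^\xi|x|(1-|x|^2)(1-\chi_L)\,d\xi}.
\end{equation}
As $L\to\infty$, the right side is asymptotic to $-(c_1/M)\re^{-2L}$, where
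\[
c_1=\int_\R\re^{-\xi}\chi_0(1-\chi_0)\,d\xi>0,\qquad M=\int_\R\re^\xi|x|(1-|x|^2)\,d\xi>0 .
\]

This is the general mechanism, here with $\nu_\rss=\ri-2$ and $\nu_\rsu=\ri-1$. The tail of the front arrives at the trigger with amplitude $\re^{2\nu_\rss L}$. The trigger reflects it into the weak mode with coefficient $-c_1$. The weak mode gains a factor $\re^{-2\nu_\rsu L}$ on its way back, and the front absorbs it by shifting $\mu$, in the proportion given by the Melnikov integral $M$.

\begin{Remark}\label{r:C1}
System \eqref{e:toy} satisfies Hypotheses \ref{h:sym}--\ref{h:mel} below. The eigenvalues are $4,-2\pm\ri,-1\pm\ri$ at the origin and $-4,-2\pm\ri,3\pm\ri$ at $(1,0,0)$. The Floquet exponents have real parts $4,4,0,-1,-1$. The space $E_1^\rss$ is the $x$-plane and lies in the three-dimensional $E_1^\rcu$, while $E_2^\rsu=\{x=0\}$ and $E_2^\rs$ is a graph over $\{y=0\}$. The last two hypotheses say that $c_1\neq0$ and $M\ne0$.

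Now take the $C^1$ function $h(\mu)=\mu\,\re^{\ri/\log|\mu|}$. By \eqref{e:toy2}, every connecting orbit has $\arg\mu=\pi-1/\log|\mu|$. Hence none occurs at $\mu=-(c_1/M)\re^{-2L}(1+\mc O(\re^{-\rho L}))$ for large $L$. An exponentially small relative error therefore requires more than $C^1$ data.
\end{Remark}

\section{Abstract formulation}\label{s:ab}

We keep the setting and the numbering of hypotheses of \cite{GS}. Let $X=X_0\times X_1$, where $X_0=\R^n$ and $X_1$ is a real Hilbert space, and consider
\begin{equation}\label{e:sys}
U'=F(U;\mu):=\begin{pmatrix}f_0(u_0;\mu)\\ Au_1+f_1(u_0,u_1;\mu)u_1\end{pmatrix},\qquad U=(u_0,u_1),\quad \mu\in\R^2 .
\end{equation}
The operator $A$ is closed, and its domain $Y_1$ is dense and compactly embedded in $X_1$. A projection $P$ splits it so that $AP$ and $-(1-P)A$ are sectorial. We use this only through the consequence
\begin{equation}\label{e:res}
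\|(\ri s-A)^{-1}\|\le C/|s|\qquad\text{for } s\in\R,\ |s|\text{ large}.
\end{equation}
The maps $f_0$ and $f_1$ are $C^k$ with $k\geq1$, and $f_1$ takes values in the bounded operators on $X_1$. ``Smooth'' means $C^k$. The function $f_0(\cdot;\mu)$ vanishes at $0$ and at a smooth family $u_0^*(\mu)$, which gives equilibria $U_*=0$ and $\tilde U_*(\mu)=(u_0^*(\mu),0)$.

\begin{Hypothesis}\label{h:sym}
Both $A$ and $f_1$ are equivariant under a strongly continuous representation $T_1$ of the circle that fixes $X_0$ pointwise.
\end{Hypothesis}

\begin{Hypothesis}\label{h:po}
There is a smooth family of periodic solutions $U_p(\xi;\mu)=T_1(k_p(\mu)\xi)U_p(0;\mu)$ in $\{0\}\times X_1$, with $k_p\neq0$ and trivial isotropy.
\end{Hypothesis}

\subsection{Spectral hypotheses}

By \eqref{e:res} and compactness, a bounded perturbation of $A$ has discrete spectrum, with finitely many eigenvalues in each vertical strip.

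\begin{Hypothesis}\label{h:eig}
At $\mu=0$ the following hold.
\begin{itemize}
\item[(i)] For some $r_\rss>r_\rsu>0$, the spectrum of $D_UF(U_*)$ in $-r_\rss\le\rre\nu\le-r_\rsu$ consists of algebraically simple, nonreal eigenvalues $\nu_\rss,\overline{\nu_\rss}$ with real part $-r_\rss$ and $\nu_\rsu,\overline{\nu_\rsu}$ with real part $-r_\rsu$. The matrix $D_{u_0}f_0(0)$ has a real eigenvalue $r_\ru>2r_\rss-r_\rsu$.
\item[(ii)] The Floquet exponents of $U_p$ stay away from $\ri\R$, apart from a simple exponent $0$.
\item[(iii)] The equilibrium $\tilde U_*$ is hyperbolic.
\end{itemize}
\end{Hypothesis}

Let $e^\rss,e^\rsu$ be unit eigenvectors for $\nu_\rss,\nu_\rsu$. By simplicity, $T_1(\vartheta)$ multiplies them by $\re^{\ri \ell\vartheta}$ and $\re^{\ri \ell'\vartheta}$ for some integers $\ell,\ell'$. We label the conjugate pairs so that $\ell,\ell'\ge0$, and set
\[
\Delta\nu=\nu_\rss-\nu_\rsu,\qquad \Delta r=r_\rss-r_\rsu=|\rre\Delta\nu| .
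\]

\begin{Hypothesis}\label{h:fa}
At $\mu=0$ there is a free front $q_1=(0,q)$ in $W^\rcu(U_p)\cap W^\rss(U_*)$. That is, $q_1$ approaches $U_p$ as $\xi\to-\infty$, with an asymptotic phase that we normalize to zero, and for some $a\in\C$ and $\gamma>0$,
\begin{equation}\label{e:q}
q=q_\infty+\mc O(\re^{-(r_\rss+\gamma)\xi})\quad(\xi\to\infty),\qquad q_\infty(\xi):=a\re^{\nu_\rss\xi}e^\rss+\cc
\end{equation}
There is also a smooth family of preparation fronts $q_2(\xi;\mu)\in X_0\times\{0\}$. For some fixed $S$, they lie in the local unstable manifold of $U_*$ for $\xi\le-S$ and in the local stable manifold of $\tilde U_*(\mu)$ for $\xi\ge S$. Moreover, $q_2(\xi;0)=\mc O(\re^{r_\ru\xi})$ as $\xi\to-\infty$.
\end{Hypothesis}

\subsection{Tangent spaces and variational set-up}

The variational equations along the two fronts at $\mu=0$, and their adjoints, are
\begin{equation}\label{e:var}
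W'=D_UF(q_i;0)W,\qquad \Psi'=-D_UF(q_i;0)^*\Psi,\qquad i=1,2.
\end{equation}
Let $\varpi_{\alpha,\beta}(\xi)$ equal $\re^{\alpha\xi}$ for $\xi\le0$ and $\re^{\beta\xi}$ for $\xi\ge0$. Let $H_{\alpha,\beta}$ be the space of functions $W$ with $\varpi_{\alpha,\beta}W\in L^2$, with values in $X$ or $X_1$ according to context. In this section, $\eta\in(r_\rsu,r_\rss)$ is arbitrary and $\delta>0$ is any sufficiently small number.

We call a solution of the variational equation \emph{weighted-bounded} if it lies in $H_{\delta,\eta}$ for $i=1$, or in $H_{\eta,0}$ for $i=2$. For the adjoint equations we use the dual spaces $H_{-\delta,-\eta}$ and $H_{-\eta,0}$. The values at $\xi=0$ of weighted-bounded solutions on $\R^-$ and on $\R^+$ form, respectively, the tangent spaces
\begin{align*}
E_1^\rcu&=T_{q_1(0)}W^\rcu(U_p), & E_1^\rss&=T_{q_1(0)}W^\rss(U_*) &&(i=1),\\
E_2^\rsu&=T_{q_2(0)}W^\rsu(U_*), & E_2^\rs&=T_{q_2(0)}W^\rs(\tilde U_*) &&(i=2).
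\end{align*}
We need only these linear spaces, not the manifolds.

\begin{Hypothesis}\label{h:ex}
A weighted-bounded solution on $\R$ of one of the equations \eqref{e:var} is zero if it vanishes at one point.
\end{Hypothesis}

In \cite{GS} such solutions are called bounded and the weights are implicit. They are the weights of the dichotomies used there, and the ``bounded'' solutions $e_j^*$ below grow like $\re^{r_\rsu\xi}$.

\subsection{Intersection hypotheses}

\begin{Hypothesis}\label{h:tan}
(i) The pair $E_1^\rcu,E_1^\rss$ is Fredholm, and both $E_1^\rcu\cap E_1^\rss$ and $(E_1^\rcu+E_1^\rss)^\perp$ have dimension two. (ii) We have $E_2^\rsu+E_2^\rs=X$ and $E_2^\rsu\cap E_2^\rs=\R q_2'(0)$.
\end{Hypothesis}

\begin{Hypothesis}\label{h:inc}
Let $\mc P$ project onto $E_2^\rsu$ along the orthogonal complement of $q_2'(0)$ in $E_2^\rs$. Then $\mc P$ maps the leading plane at $q_2(0)$ associated with $\nu_\rss$ isomorphically onto the one associated with $\nu_\rsu$.
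\end{Hypothesis}

\begin{Hypothesis}\label{h:mel}
Let $e_1^*,e_2^*$ be weighted-bounded adjoint solutions along $q_1$ whose values $e_{j,0}^*=e_j^*(0)$ are unit vectors spanning $(E_1^\rcu+E_1^\rss)^\perp$. The map
\[
\mc M\mu=\sum_{j=1,2}(M_j\mu)\,e_{j,0}^*,\qquad M_j\mu=\int_\R\la D_\mu F(q_1;0)\mu,e_j^*\ra\,d\xi,
\]
from $\R^2$ to this space is invertible.
\end{Hypothesis}

\subsection{Statement of main result}

\begin{Definition}
A \emph{pushed trigger front} is an orbit of \eqref{e:sys} in $W^\rcu(U_p)\cap W^\rs(\tilde U_*)$: it tends to $\tilde U_*(\mu)$ as $\xi\to\infty$, and to $U_p(\cdot;\mu)$ with asymptotic phase as $\xi\to-\infty$.
\end{Definition}

The constants in the theorem come from two linear expansions, proved in Lemma \ref{l:exp}. First, the equation $\phi'=(A+f_1(q_2;0))\phi$ has a unique solution that is square integrable on $\R^+$ and has the form
\begin{equation}\label{e:phi}
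\phi(\xi)=\re^{\nu_\rss\xi}e^\rss-c_1\re^{\nu_\rsu\xi}e^\rsu-c_1'\re^{\overline{\nu_\rsu}\xi}\,\overline{e^\rsu}+\mc O(\re^{(\gamma-r_\rsu)\xi}),\qquad\xi\to-\infty .
\end{equation}
Here $e^\rss$ lies in the complexification of $X_1$ if $a\neq0$. If $a=0$, then $\phi$ is not needed, and all terms below with a factor $a$ are zero. Second,
\begin{equation}\label{e:psi}
e_j^*(\xi)=\tilde c_j\re^{-\overline{\nu_\rsu}\xi}e_{j,\infty}^*+\cc+\mc O(\re^{(r_\rsu-\gamma)\xi}),\qquad \xi\to\infty,
\end{equation}
where $e^*_{j,\infty}$ is a unit eigenvector of $D_UF(U_*;0)^*$ for $\overline{\nu_\rsu}$. The Hermitian product $\la\cdot,\cdot\ra_\C$ is antilinear in its second argument.

\begin{Theorem}\label{t:main}
Assume Hypotheses \ref{h:sym}--\ref{h:mel}. There is $L_*>0$ such that for every $L>L_*$, system \eqref{e:sys} has a pushed trigger front $U_{\mathrm{tf}}$ at a parameter value $\mu_*(L)$. All rotations $T_1(\vartheta)U_{\mathrm{tf}}$ are pushed trigger fronts as well. The curve $\mu_*$ is continuous, and
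\begin{equation}\label{e:main}
\mu_*(L)=-\sum_{j=1,2}\Big[d_j\re^{2\Delta\nu L}+d_j'\re^{2(\nu_\rss-\overline{\nu_\rsu})L}+\cc\Big]\mc M^{-1}e_{j,0}^*+\mc R(L),
\end{equation}
where
\[
d_j=ac_1\overline{\tilde c_j}\,\la e^\rsu,e_{j,\infty}^*\ra_\C,\qquad d_j'=ac_1'\tilde c_j\,\overline{\la e^\rsu,e_{j,\infty}^*\ra_\C}.
\]
We have $c_1'=d_j'=0$ unless the circle acts trivially on both $e^\rss$ and $e^\rsu$. If $k\ge2$, then $\mc R(L)=\mc O(\re^{-(2\Delta r+\rho)L})$ for some $\rho>0$. If $k=1$, then $\mc R(L)=o(\re^{-2\Delta rL})$.
\end{Theorem}

\begin{Remark}\label{r:same}
This is the formula of \cite[Thm.~1]{GS}, with the same constants. For $a$ and $\tilde c_j$ the definitions coincide. In \cite[Lem.~4.9]{GS}, $c_1$ is defined by $\mc Pv^\rss=c_1v^\rsu+c_1'\overline{v^\rsu}$, where $v^\rss,v^\rsu$ are the values at $0$ of solutions on $\R^-$ asymptotic to $\re^{\nu_\rss\xi}e^\rss$ and $\re^{\nu_\rsu\xi}e^\rsu$. The first of these must be chosen without terms of order $\re^{-r_\rsu\xi}$, as is implicit in \cite[Lem.~4.11]{GS}. Then $v^\rss-\mc Pv^\rss\in E_2^\rs$ is our $\phi(0)$, so the two definitions agree.

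Finally, \cite{GS} takes $\mc P$ to be complex linear on the leading planes, by equivariance, which means $c_1'=0$. We keep the term $d_j'$ in order to cover a trivial action as well.
\end{Remark}

\section{Proof of Main Theorem}\label{s:pf}

\subsection{Variational set-up}

Put $\kappa(\mu)=k_p(\mu)/k_p(0)$ and use $\kappa\xi$ as the independent variable, so that \eqref{e:sys} becomes $\kappa U'=F(U;\mu)$. Nothing changes at $\mu=0$. The periodic orbits become $(0,p_\mu(\xi))$ with a common period $\tau$, and the preparation fronts become $(\chi(\xi;\mu),0)$. We place the trigger at $2L$ and write
\[
\chi_L^\mu=\chi(\cdot-2L;\mu),\qquad \chi_L=\chi_L^0,\qquad N(\chi,u;\mu)=f_1(\chi,u;\mu)u,\qquad \eps=\re^{-2\Delta rL}.
\]
It remains to solve one equation in $X_1$,
\begin{equation}\label{e:u}
\kappa(\mu)u'=Au+N(\chi_L^\mu,u;\mu).
\end{equation}
After the linear theory in Section \ref{ss:lin}, we proceed as follows.
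\begin{itemize}
\item {\bf Section \ref{ss:app} (Approximate front):} Solve \eqref{e:u} up to an error $\mc O(\eps)$.
\item {\bf Section \ref{ss:gl} (Gluing):} Remove the error, for a truncated nonlinearity.
\item {\bf Section \ref{ss:wake} (The wake):} Show that the truncation is inactive and that $u$ approaches $p_\mu$.
\item {\bf Section \ref{ss:exp} (Expansion):} Read off $\mu$.
\end{itemize}

The linearizations at $U_p$ and $\tilde U_*$ are block triangular, and the exponent $0$ comes from $p_0'\in X_1$. By Hypothesis \ref{h:eig}, the trigger equation in $\R^n$ therefore has hyperbolic equilibria at $0$ and $u_0^*$. The stable manifold theorem with parameters gives, uniformly in small $\mu$,
\begin{equation}\label{e:chi}
|\chi(\xi;\mu)|\le C\re^{\gamma\xi},\qquad |\p_\mu\chi|\le C,\qquad \p_\mu\chi\to0\ \text{ as }\xi\to-\infty,
\end{equation}
and the last convergence is exponential if $k\ge2$.

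All arguments of $f_1$ below lie close to the closed convex hull $\mc K$ of $\chi(\R;0)\times q(\R)\times\{0\}$, which is compact. Thus $f_1$ and $Df_1$ are bounded at these arguments, and $Df_1(y)-Df_1(x)\to0$ as $|y-x|\to0$, uniformly in $x\in\mc K$. For $k\ge2$ this difference is $\mc O(|y-x|)$.

Let $t=\Delta r/r_\ru<1$ and fix
\[
0<\gamma<\min\{r_\rsu,\ \Delta r,\ r_\ru-\Delta r,\ (1-t)r_\rss\},\qquad\delta=\gamma/2,\qquad\eta=r_\rsu+\delta .
\]
We take $\gamma$ so small that \eqref{e:q} and \eqref{e:chi} hold, that $e_j^*\in H_{-\gamma,-\eta}$, that $U_p$ has no exponent with $0<|\rre\nu|\le\gamma$, and that $U_*$ has no eigenvalue with $-r_\rsu<\rre\nu\le\gamma-r_\rsu$. We also fix smooth cutoffs $\theta_\pm\geq0$ with $\theta_-^2+\theta_+^2=1$, $\theta_+=0$ on $\xi\le\frac12$, and $\theta_-=0$ on $\xi\ge1$. Constants $C$ do not depend on $L$.

\subsection{Linear theory}\label{ss:lin}

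Let $H=L^2(\R,X_1)$ and $Z=H^1(\R,X_1)\cap L^2(\R,Y_1)$. For a weight $\varpi$ with $\log\varpi$ Lipschitz, let $H_\varpi$ and $Z_\varpi$ carry the norms $\|\varpi h\|_H$ and $\|\varpi w\|_Z$. We write $Z_{\alpha,\beta}$ when $\varpi=\varpi_{\alpha,\beta}$. For $w\in Z_\varpi$, the function $\varpi|w|$ is bounded by $C\|w\|_{Z_\varpi}$ and vanishes at $\pm\infty$.

Choose a real $\lambda$ such that $A$ has no spectrum on $\lambda+\ri\R$. By \eqref{e:res} and Plancherel's theorem, $\p_\xi-A+\lambda:Z\to H$ is an isomorphism. The same is true for periodic functions, and with $-A^*$ in place of $A$. Applying this to $\varpi w$, we see that a weak solution $w\in H_\varpi$ of $w'-Aw\in H_\varpi$ lies in $Z_\varpi$. With a cutoff, this also holds locally and on half-lines. In particular $q,q'\in Z_{\delta,\eta}$, and solutions of \eqref{e:u} that are locally in $Z$ are classical, as one sees by differentiating the equation.

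For a bounded continuous operator function $B(\xi)$, put $\mc L_B=\p_\xi-A-B$. If $\psi'=-(A+B)^*\psi$, then
\begin{equation}\label{e:pair}
\frac{d}{d\xi}\la w,\psi\ra=\la\mc L_Bw,\psi\ra .
\end{equation}
For periodic $B$, the (simple) \emph{exponents} are the $\nu$ for which $-\nu$ is an (algebraically simple) eigenvalue of $\mc L_B$ on periodic functions. An eigenfunction $e$ gives the Floquet solution $\re^{\nu\xi}e(\xi)$. For constant $B$, we mean the eigenvalues and eigenvectors of $A+B$. We call $\alpha$ \emph{admissible} if no exponent has real part $-\alpha$.

The next lemma is standard \cite{Ku,RS}, and we include its proof. It applies equally to the adjoint equation, and on $X$ with $A$ extended by zero.

\begin{Lemma}\label{l:lin}
(a) If $B$ is periodic or constant and $\alpha$ is admissible, then $\mc L_B:Z_{\alpha,\alpha}\to H_{\alpha,\alpha}$ is invertible. Suppose that $\alpha<\beta$ are admissible and that the exponents in $-\beta<\rre\nu<-\alpha$ are simple. Then for $h\in H_{\alpha,\beta}$, the solutions of $\mc L_Bw=h$ in $Z_{\alpha,\alpha}$ and in $Z_{\beta,\beta}$ differ by a combination of the corresponding Floquet solutions.

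(b) Suppose that $B-B_\pm\to0$ as $\xi\to\pm\infty$, where $B_\pm$ are periodic or constant, $\alpha$ is admissible for $B_-$, and $\beta$ for $B_+$. Then $\mc L_B:Z_{\alpha,\beta}\to H_{\alpha,\beta}$ has closed range, namely the annihilator of the adjoint solutions in $H_{-\alpha,-\beta}$.
\end{Lemma}

\begin{proof}
(a) Let $B$ have period $T$. If $B$ is constant, take $T$ so small that its eigenvalues in the strip are distinct modulo $2\pi\ri/T$. On periodic functions, $\mc L_B+\nu$ is a compact perturbation of an isomorphism. Its inverse is therefore meromorphic, with poles at the exponents, and simple poles at simple ones.

By Parseval's identity, the Bloch transform $\hat h(\nu)(\xi)=\sum_n\re^{-\nu(\xi+nT)}h(\xi+nT)$ identifies $H_{\alpha,\alpha}$ and $Z_{\alpha,\alpha}$ with $L^2$ families of periodic functions, indexed by a segment $\Gamma_\alpha\subset\{\rre\nu=-\alpha\}$ of length $2\pi/T$. It turns $\mc L_B$ into $\mc L_B+\nu$. So $\mc L_B$ is invertible, with
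\[
\mc L_B^{-1}h=\frac{T}{2\pi\ri}\int_{\Gamma_\alpha}\re^{\nu\xi}(\mc L_B+\nu)^{-1}\hat h(\nu)\,d\nu .
\]
For compactly supported $h$, the integrand is meromorphic and $2\pi\ri/T$-periodic in $\nu$. Moving $\Gamma_\alpha$ to $\Gamma_\beta$ produces residues, which are multiples of the Floquet solutions. Their span is finite-dimensional, so the claim extends to all $h$ by density.

(b) The operator $R=\sum_\pm\theta_\pm\mc L_{B_\pm}^{-1}\theta_\pm$ is bounded from $H_{\alpha,\beta}$ to $Z_{\alpha,\beta}$, and
\[
\mc L_BR-I=\sum_\pm\big(\theta_\pm'-\theta_\pm(B-B_\pm)\big)\mc L_{B_\pm}^{-1}\theta_\pm .
\]
The coefficients in parentheses vanish at infinity. By the Aubin--Lions lemma, restriction from $Z$ to $L^2(J,X_1)$ is compact for bounded intervals $J$. Hence $\mc L_BR-I$ is compact, and the range of $\mc L_B$ is closed. Its annihilator consists of the weak, hence strong, adjoint solutions in the dual space.
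\end{proof}

We write $\mc L_*,\mc L_1,\mc L_2,\mc L_p$ for the operators with coefficients
\[
B_*=f_1(0,0;0),\quad B_1=\p_uN(0,q;0),\quad B_2=f_1(\chi(\cdot;0),0;0),\quad B_p=\p_uN(0,p_0;0).
\]
The $X_1$-component $\psi_j$ of $e_j^*$ is an adjoint solution for $\mc L_1$, because \eqref{e:var} is triangular. The parameter enters the linearization of \eqref{e:u} at $q$ through
\[
gm:=\p_\mu N(0,q;0)m-(D\kappa(0)m)\,q',\qquad m\in\R^2 .
\]

\begin{Lemma}\label{l:solv}
The operator $\mc L_2:Z_{\eta,0}\to H_{\eta,0}$ is invertible. The map $(w,m)\mapsto\mc L_1w-gm$ from $Z_{\delta,\eta}\times\R^2$ to $H_{\delta,\eta}$ has a bounded right inverse $\mc S$. Moreover, $\la q',\psi_j\ra\equiv0$.
\end{Lemma}

\begin{proof}
On a half-line, the product of a weighted-bounded solution and a weighted-bounded adjoint solution is constant by \eqref{e:pair}. It is also integrable, so it is zero. This gives $\la q',\psi_j\ra\equiv0$. It also shows that a weighted-bounded adjoint solution on $\R$ is orthogonal at $\xi=0$ to both tangent spaces.

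Along $q_2$, equation \eqref{e:var} is block diagonal. By Hypothesis \ref{h:tan}(ii), an adjoint solution for $\mc L_2$ in $H_{-\eta,0}$ vanishes at $0$. So does any $w\in\ker\mc L_2$, since $(0,w(0))\in\R q_2'(0)\subset X_0\times\{0\}$. Hypothesis \ref{h:ex} and Lemma \ref{l:lin}(b) show that $\mc L_2$ is invertible.

Along $q_1$, the weighted-bounded adjoint solutions are spanned by $e_1^*,e_2^*$, by Hypotheses \ref{h:ex} and \ref{h:tan}(i). We have $\int\la gm,\psi_j\ra=M_jm$. Given $h$, Hypothesis \ref{h:mel} thus provides $m$ with $\int\la h+gm,\psi_j\ra=0$ for $j=1,2$. By Lemma \ref{l:lin}(b) on $X$, the variational equation with forcing $(0,h+gm)$ has a solution $(w_0,w)\in Z_{\delta,\eta}$. The component $w_0$ solves a homogeneous constant-coefficient equation in $\R^n$ and $\re^{\delta\xi}w_0\in L^2(\R)$, so $w_0=0$. Hence $\mc L_1w-gm=h$. A surjection between Hilbert spaces has a bounded right inverse.
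\end{proof}

\begin{Lemma}\label{l:exp}
The expansions \eqref{e:phi} and \eqref{e:psi} hold, and the reflected wave $\varphi:=\phi-\re^{\nu_\rss\xi}e^\rss$ lies in $Z_{\eta,0}$. Moreover, $c_1'=0$ unless $\ell=\ell'=0$.
\end{Lemma}

\begin{proof}
The equation $\mc L_2\phi=0$ reads $\mc L_2\varphi=(B_2-B_*)\re^{\nu_\rss\xi}e^\rss$. Since $|B_2-B_*|\le C\min(1,\re^{r_\ru\xi})$ and $r_\ru>\Delta r$, the right side lies in $H_{\eta,0}$. Lemma \ref{l:solv} gives a unique solution $\varphi\in Z_{\eta,0}$. Now $\theta_-\varphi\in Z_{\eta,\eta}$, and
\[
\mc L_*(\theta_-\varphi)=\theta_-'\varphi+\theta_-(B_2-B_*)\phi
\]
vanishes for $\xi\geq1$ and is $\mc O(\re^{(r_\ru-r_\rss)\xi})$. It therefore lies in $H_{r_\rsu-\gamma,\eta}$, and Lemma \ref{l:lin}(a) gives \eqref{e:phi}. By uniqueness, $T_1(\vartheta)\varphi=\re^{\ri\ell\vartheta}\varphi$. Since $T_1(\vartheta)\overline{e^\rsu}=\re^{-\ri\ell'\vartheta}\overline{e^\rsu}$, we can have $c_1'\neq0$ only if $\ell=-\ell'$, that is, $\ell=\ell'=0$.

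Similarly, $D_UF(q_1)-D_UF(U_*)=\mc O(|q|)$. So $\theta_+e_j^*$ solves the adjoint equation at $U_*$ with a forcing that vanishes for $\xi\le0$ and is $\mc O(\re^{(\eta-r_\rss)\xi})$. Lemma \ref{l:lin}(a) with the weights $-\eta<\gamma-r_\rsu<0$ gives \eqref{e:psi}.
\end{proof}

\subsection{Approximate front}\label{ss:app}

We add the reflected wave to the free front:
\[
u_L=q+\theta_+v_L,\qquad v_L(\xi)=a\re^{2\nu_\rss L}\varphi(\xi-2L)+\cc
\]
Errors are measured in the spaces $H_L$, $Z_L$ with weight
\[
\varpi_L(\xi)=\re^{\delta\xi}\quad(\xi\le0),\qquad \varpi_L(\xi)=\re^{\eta\min(\xi,2L)}\quad(\xi\ge0).
\]
On $\xi\le2L$ this is the weight $\varpi_{\delta,\eta}$ used for $\mc L_1$. On $\xi\ge0$ it is $\re^{2\eta L}\varpi_{\eta,0}(\cdot-2L)$, a multiple of the shifted weight used for $\mc L_2$. Lemma \ref{l:exp} gives
\begin{equation}\label{e:v}
|v_L(\xi)|\le C\eps\re^{-r_\rsu\min(\xi,2L)},\qquad \|\theta_+v_L\|_{Z_L}\le C\re^{-2(r_\rss-\eta)L}.
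\end{equation}

\begin{Lemma}\label{l:r}
The residual $r_L=u_L'-Au_L-N(\chi_L,u_L;0)$ satisfies $\|r_L\|_{H_L}\le C\eps$.
\end{Lemma}

\begin{proof}
Let $Q(\chi,u)=N(\chi,u;0)-f_1(\chi,0;0)u$, so that $|Q|\le C|u|^2$ and $|DQ|\le C|u|$. With $B_2^L=B_2(\cdot-2L)$ we have $v_L'=(A+B_2^L)v_L+(B_2^L-B_*)q_\infty$, and therefore
\[
r_L=\theta_+'v_L+(B_2^L-B_*)(\theta_+q_\infty-q)+\big[Q(0,q)-Q(\chi_L,q)\big]+\big[Q(\chi_L,q)-Q(\chi_L,u_L)\big].
\]
We compare each term with $C\eps\min(1,\re^{-(r_\rsu+\gamma)\xi})$, which has norm $\mc O(\eps)$ in $H_L$. The first term obeys this bound by \eqref{e:v}. Next,
\[
|B_2^L-B_*|\le C|\chi_L|\le C|\chi_L|^t\le C\eps\re^{\Delta r\,\xi},
\]
so the second obeys it by \eqref{e:q}. So does the third, which is at most $C|q|\min(|q|,|\chi_L|)\le C|q|^{2-t}|\chi_L|^t$.

The fourth term is at most $C(|q|+|v_L|)|\theta_+v_L|$. It vanishes for $\xi\le 0$, and it obeys the bound on $[0,2L]$, where $|q|+|v_L|\le C\re^{-r_\rss\xi}$. For $\xi\ge2L$ it is at most $C\re^{-4r_\rss L}|\varphi(\xi-2L)|$, which contributes $C\re^{(2\eta-4r_\rss)L}\le C\eps$ to the norm.
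\end{proof}

\subsection{Gluing}\label{ss:gl}

We seek $u=u_L+w$. Since functions in $Z_L$ may grow as $\xi\to-\infty$, we truncate. Let $\Pi$ be the radial retraction of $X_1$ onto the ball of small radius $\sigma$; it is $1$-Lipschitz. With $B_L=\p_uN(\chi_L,u_L;0)$, define $\mc F_L:Z_L\times\{|\mu|\le\sigma\}\to H_L$ by
\[
\mc F_L(w,\mu)=\kappa(\mu)u'-Au-B_Lw-G(w,\mu),\qquad
G(w,\mu)=N(\chi_L^\mu,u_L+\Pi w;\mu)-B_L\Pi w .
\]
Wherever $|w(\xi)|\le\sigma$, the equation $\mc F_L=0$ is \eqref{e:u}.

In this subsection and the next, $o(1)$ denotes constants that tend to zero as $\sigma\to0$ and $L\to\infty$. By the continuity of $\p_uN$ at $\mc K$, we have pointwise in $\xi$, for all $w$ and $\tilde w$,
\begin{equation}\label{e:lip}
|G(w,\mu)-G(\tilde w,\mu)|\le o(1)|w-\tilde w| .
\end{equation}

\begin{Proposition}\label{p:gl}
For each small $\sigma$ and all large $L$, the map $\mc F_L$ has a zero $(w,\mu)$, continuous in $L$, with
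\begin{equation}\label{e:w}
\|w\|_{Z_L}+|\mu|\le C\eps .
\end{equation}
\end{Proposition}

\begin{proof}
Let $\mc D_L(w,\mu)=w'-Aw-B_Lw-g\mu$. We claim that $\mc F_L-\mc D_L$ has Lipschitz constant $o(1)$ on the ball $\|w\|_{Z_L}+|\mu|\le\sigma$. For the dependence on $w$, this follows from \eqref{e:lip} and $|\kappa-1|\le C\sigma$. For the dependence on $\mu$, we compute
\[
\p_\mu(\mc F_L-\mc D_L)=\big(u'D\kappa(\mu)-q'D\kappa(0)\big)-\big(\Lambda\,(u_L+\Pi w)-\p_\mu f_1(0,q;0)\,q\big),
\]
where $\Lambda=\frac{d}{d\mu}f_1(\chi_L^\mu,u_L+\Pi w;\mu)$. By \eqref{e:chi}, $\Lambda$ is bounded, and $\Lambda-\p_\mu f_1(0,q;0)=o(1)$ on $\xi\le L$. The functions $u'-q'$ and $u_L+\Pi w-q$ are $o(1)$ in $H_L$ by \eqref{e:v}, and so is the restriction of $q$ to $\xi\ge L$. This proves the claim.

Next we patch the two inverses from Lemma \ref{l:solv}. Let $\zeta_\pm(\xi)=\theta_\pm(\xi/L)$. For $h\in H_L$, put
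\[
(w_-,m)=\mc S(\zeta_-h),\qquad w_+=\mc L_{B_2^L}^{-1}(\zeta_+h),\qquad R_Lh=(\zeta_-w_-+\zeta_+w_+,\,m).
\]
By the choice of $\varpi_L$, the operators $R_L:H_L\to Z_L\times\R^2$ are bounded uniformly in $L$. Since $\zeta_-^2+\zeta_+^2=1$,
\[
\mc D_LR_Lh-h=\zeta_-'w_-+\zeta_+'w_++\zeta_-(B_1-B_L)w_-+\zeta_+(B_2^L-B_L)w_++(\zeta_--1)gm .
\]
Each term is $o(1)\|h\|_{H_L}$. Indeed, $\zeta_\pm'=\mc O(1/L)$, $B_L-B_1\to0$ uniformly on $\xi\le L$, $B_L-B_2^L\to0$ uniformly on $\xi\ge L/2$, and $g\in H_{\delta,\eta}$.

Thus $h\mapsto h-\mc F_L(R_Lh)$ has Lipschitz constant at most $\frac12$ on a ball of radius $\sigma/C$ in $H_L$. It sends $0$ to $-r_L$. By Lemma \ref{l:r}, for large $L$ it maps the ball into itself and has a fixed point with $\|h\|_{H_L}\le2\|r_L\|_{H_L}\le C\eps$. We take $(w,\mu)=R_Lh$.

The norms of $H_L$ are equivalent, locally uniformly in $L$. Translations are strongly continuous, so the contraction is continuous in $L$ for each fixed $h$. Hence its fixed point and $(w,\mu)$ are continuous in $L$.
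\end{proof}

\subsection{The wake}\label{ss:wake}

The following is a version of the usual argument for asymptotic phase.

\begin{Proposition}\label{p:wake}
If $\sigma$ is small enough, then for all large $L$ we have $|w|\le\sigma$ on $\R$. Moreover, there is $\beta\in\R$ with $u(\xi)-p_\mu(\xi+\beta)=\mc O(\re^{\delta\xi})$ as $\xi\to-\infty$.
\end{Proposition}

\begin{proof}
By Lemma \ref{l:lin}(b), $\mc L_p:Z_{\delta,-\delta}\to H_{\delta,-\delta}$ has closed range. If $y$ is in its kernel, then $\theta_+y\in Z_{-\delta,-\delta}$ and $(\theta_+-1)y\in Z_{\delta,\delta}$ have the same image $\theta_+'y$. So $y\in\R p_0'$ by Lemma \ref{l:lin}(a). Let $s_n=-n\tau$. By the open mapping theorem and periodicity,
\begin{equation}\label{e:per}
\|y\|_{Z_\varpi}\le C\|\mc L_py\|_{H_\varpi}\qquad\text{if }\ \varpi=\re^{-\delta|\xi-s_n|}\ \text{ and }\ y(s_n)\perp p_0'(0),
\end{equation}
with $C$ independent of $n$.

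Given $\sigma$, choose $\xi_0<0$ and $\beta_0>0$ with the following properties for $|\beta|\le\beta_0$ and small $\mu$. First, $|p_\mu(\cdot+\beta)-q|\le\sigma/2$ on $\xi\le\xi_0$. Second, the derivative of $\Theta(\beta)=\la p_\mu(\beta),p_0'(0)\ra$ is at least $\frac12|p_0'(0)|^2$. Below, $C_\sigma$ is independent of $n$, $\beta$ and large $L$.

On $\xi\le\xi_0$ we have $u_L=q$, and the truncation does not affect $p_\mu(\cdot+\beta)$. By \eqref{e:chi}, this function solves the truncated equation there up to an error $\mc O(\re^{\gamma\xi})$. Also $B_L-B_p=o(1)$ there. Subtracting the two equations and using \eqref{e:lip}, we find that $y=\theta_-(\cdot-\xi_0+1)\,\big(u-p_\mu(\cdot+\beta)\big)\in Z_{\delta,-\delta}$ satisfies
\[
|\mc L_py|\le o(1)\big(|y|+|y'|\big)+C_\sigma\re^{\gamma\xi}\mathbf 1_{\xi\le0}.
\]
We now fix $\sigma$ so small that \eqref{e:per} absorbs the first term. The second has norm at most $C_\sigma\re^{\delta s_n}$, because $\gamma>\delta$. Hence, if $s_n\le\xi_0-1$ and $\beta_n\in[-\beta_0,\beta_0]$ solves
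\begin{equation}\label{e:beta}
\Theta(\beta_n)=\la u(s_n),p_0'(0)\ra,
\end{equation}
then
\begin{equation}\label{e:close}
|u-p_\mu(\cdot+\beta_n)|\le C_\sigma\re^{\delta s_n}\qquad\text{on }[s_{n+1},s_n].
\end{equation}
If also $|\beta_n|\le\beta_0/2$ and $n$ is large, then \eqref{e:close} at $s_{n+1}$ shows that \eqref{e:beta} is solvable at step $n+1$, with $|\beta_{n+1}-\beta_n|\le C_\sigma\re^{\delta s_n}$.

Choose $n_0$ so large that $\sum_{n\ge n_0}C_\sigma\re^{\delta s_n}\le\min(\beta_0/4,\sigma/2)$. Since $q(s_n)\to p_0(0)$, and by \eqref{e:w}, we may also arrange that $\beta_{n_0}$ exists with $|\beta_{n_0}|\le\beta_0/4$ for all large $L$. By induction, all $\beta_n$ with $n\ge n_0$ exist, stay in $[-\beta_0/2,\beta_0/2]$, and converge to some $\beta$ at the rate $\re^{\delta s_n}$. Now \eqref{e:close} gives the asserted convergence, and $|w|=|u-q|\le\sigma$ on $\xi\le s_{n_0}$. On $\xi\ge s_{n_0}$, \eqref{e:w} gives $|w|\le C\eps\re^{-\delta s_{n_0}}\le\sigma$ for large $L$.
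\end{proof}

Thus $u$ solves \eqref{e:u}. It tends to $0$ as $\xi\to\infty$, because $u\in Z_L$. Undoing the rescaling,
\[
U_{\mathrm{tf}}(\xi)=(\chi_L^\mu,u)(\kappa(\mu)\xi)
\]
is a pushed trigger front at $\mu_*(L):=\mu$. By equivariance, so are all its rotations, and one of them has asymptotic phase zero.

\subsection{Leading order expansion}\label{ss:exp}

Let $o_L$ denote quantities that tend to zero as $L\to\infty$, and do so exponentially if $k\ge2$. The difference $z=u-q=\theta_+v_L+w$ satisfies
\[
\mc L_1z=\p_\mu N(0,q;0)\mu-(\kappa-1)q'+I_1+I_2+I_3,
\]
where
\begin{align*}
I_1&=-(\kappa-1)z',\\
I_2&=\big[f_1(\chi_L^\mu,q;\mu)-f_1(0,q;0)-\p_\mu f_1(0,q;0)\mu\big]q,\\
I_3&=N(\chi_L^\mu,q+z;\mu)-N(\chi_L^\mu,q;\mu)-B_1z .
\end{align*}

\begin{Proposition}\label{p:bif}
We have $M_j\mu=\la z(L),\psi_j(L)\ra+\eps\,o_L$ for $j=1,2$.
\end{Proposition}

\begin{proof}
We integrate \eqref{e:pair} for $z$ and $\psi_j$ over $(-\infty,L]$. By \eqref{e:psi}, \eqref{e:v} and \eqref{e:w}, and since $\psi_j=\mc O(\re^{\gamma\xi})$ at $-\infty$,
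\[
|q||\psi_j|\le C\min(\re^{\gamma\xi},\re^{-\Delta r\,\xi})\ \text{ on }\R,\qquad |z||\psi_j|\le C\eps\min(1,\re^{\delta\xi})\ \text{ on }\xi\le L .
\]
So there is no boundary term at $-\infty$, and the term $\p_\mu N(0,q;0)\mu$ contributes $M_j\mu+\mc O(\eps\re^{-\Delta rL})$. The term with $q'$ contributes nothing, by Lemma \ref{l:solv}. It remains to show that each $I_i$ contributes $\eps\,o_L$.

For $I_1$, the Cauchy--Schwarz inequality gives the bound $C\eps\|z\|_{Z_L}=\eps\,o_L$.

For $I_2$, \eqref{e:chi} gives $|I_2|\le(C|\chi_L|+\eps\,o_L)|q|$ on $\xi\le L$. Since $r_\ru>\Delta r+\gamma$, we have $|\chi_L||q||\psi_j|\le C\eps\re^{\gamma(\xi-2L)}$, whose integral is $\mc O(\eps\re^{-\gamma L})$.

For $I_3$, we have $|I_3|\le b|z|$ with $b=\sup_{0\le s\le1}|\p_uN(\chi_L^\mu,q+sz;\mu)-B_1|$, a bounded function. On $[-L,L]$, the quantities $\chi_L^\mu$, $z$ and $\mu$ are exponentially small in $L$, so $b\le o_L$. On $[0,L]$ we also have $b\le C\re^{-\gamma\xi}$, because $|\p_uN(\chi,u;\mu)-B_*|\le C(|\chi|+|u|+|\mu|)$. Therefore $|\la I_3,\psi_j\ra|$ is at most $C\eps\re^{-\delta|\xi|}$ on $\xi\le L$, and at most $\eps\,o_L$ on $[-L,L]$. We use the first bound on $\xi\le-L$ and the geometric mean of the two on $[-L,L]$. The integral is $\eps\,o_L$.
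\end{proof}

Finally, \eqref{e:phi} and \eqref{e:w} give
\[
z(L)=-\Big[a\re^{2\nu_\rss L}\big(c_1\re^{-\nu_\rsu L}e^\rsu+c_1'\re^{-\overline{\nu_\rsu}L}\,\overline{e^\rsu}\big)+\cc\Big]+\mc O(\eps\re^{-\eta L}).
\]
We pair this with \eqref{e:psi}. Since $\nu_\rsu\ne\overline{\nu_\rsu}$, we have $\la e^\rsu,\overline{e^*_{j,\infty}}\ra_\C=0$, and Proposition \ref{p:bif} becomes
\[
M_j\mu=-\Big[d_j\re^{2\Delta\nu L}+d_j'\re^{2(\nu_\rss-\overline{\nu_\rsu})L}+\cc\Big]+\eps\,o_L .
\]
Multiplying by $e_{j,0}^*$, summing over $j$ and applying $\mc M^{-1}$ gives \eqref{e:main}. This proves Theorem \ref{t:main}.\qed

\section{Discussion}\label{s:dis}

\subsection{Application of results}

The proof used the decay rate of the trigger only through $r_\ru>r_\rss-r_\rsu$. Theorem \ref{t:main} therefore holds with this in place of $r_\ru>2r_\rss-r_\rsu$, and so covers shallower triggers. The condition has a direct meaning: at the front, the tail of the trigger, of size $\re^{-2r_\ru L}$, must be smaller than the reflected wave, of size $\re^{-2\Delta rL}$.

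Hypotheses \ref{h:ex} and \ref{h:tan} entered only through Lemma \ref{l:solv}. In an application one may verify the conclusions of that lemma directly, from the linearizations at the two fronts.

\subsection{The inclination hypothesis}

Hypothesis \ref{h:inc} was not used. By Remark \ref{r:same}, its role is to ensure that the trigger does reflect the strong mode into the leading weak mode. If $c_1=c_1'=0$, the trigger fronts still exist for all large $L$, and \eqref{e:main} says that they approach the parameters of the free front faster than $\re^{-2\Delta rL}$.

\end{document}
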